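\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Note}{Remark}

\newcommand{\GE}{\geqslant}
\newcommand{\LE}{\leqslant}
\newcommand{\Ai}{\mathop\mathrm{Ai}\nolimits}
\newcommand{\RE}{\mathop\mathrm{Re}\nolimits}
\newcommand{\IM}{\mathop\mathrm{Im}\nolimits}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Ta}{\mathrm{Ta}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf
The Orr--Sommerfeld Equation with Linear\\[0.3cm]
Profile and the Onset of Instability\\[0.3cm]
in Rotating and Heated Couette Flow
}

\vspace{12mm}

{\bf Abstract}
\end{center}

\noindent
We study three-dimensional disturbances of plane Couette flow between rigid
walls, when the flow rotates about the spanwise axis or is heated from below.
We prove that, at every Reynolds number, no oblique or oscillatory mode
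becomes unstable before the steady longitudinal rolls. Thus the critical
Taylor number of the rotating flow is exactly the classical constant
$1707.76\ldots$. The same holds for the critical Rayleigh number of the
heated flow if the Prandtl number is at least one.

\section*{Introduction}

The subject of this paper is the spectral problem
\begin{gather}
(M+\lambda+iAx)Mu=k^2\Ra\,v, \label{os}\\
\bigl(M+P(\lambda+iAx)\bigr)v=u, \label{model}\\
u=u'=v=0\quad\mbox{at}\quad x=0,\ x=1. \label{bc}
\end{gather}
Here $M=k^2-d^2/dx^2$, $k^2=\alpha^2+\beta^2>0$ and $A=\alpha R$, where
$\alpha$ and $\beta$ are the streamwise and spanwise wave numbers and $R$ is
the Reynolds number. The parameters $\Ra$ and $P>0$ are real. A disturbance
depends on time as $e^{\lambda t}$.

The left side of \eqref{os} is the Orr--Sommerfeld operator with linear
profile. The left side of \eqref{model} is the second order operator that
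serves as its model. Dyachenko and Shkalikov \cite{DS} described the spectrum
of each of them as $A\to\infty$ (see also \cite{Sh}). The two operators are
coupled in two classical problems. The first is Couette flow heated from
below, where $\Ra$ and $P$ are the Rayleigh and Prandtl numbers. The second
is Couette flow rotating about the spanwise axis, which is the narrow gap
limit of Taylor's problem \cite{Taylor} for cylinders with close angular
velocities. There $P=1$ and $\Ra=\Ta\,\beta^2/k^2$, where $\Ta=S(R-S)$ is the
Taylor number and $S$ is the Coriolis parameter.

Longitudinal rolls, or Taylor vortices, have $\alpha=0$. For them $A=0$, the
problem is self-adjoint when $\Ra>0$, and stability is lost at
\begin{equation}\label{rastar}
\Ra_*=\min_{k>0}\ \min_{u}\ \frac{\|Mu\|^2}{k^2\,(M^{-1}u,u)} .
\end{equation}
In this formula $u\ne0$ satisfies \eqref{bc}, and $M^{-1}$ is taken with
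Dirichlet conditions. It is well known \cite{PS,DR} that
$\Ra_*=1707.76\ldots$, the minimum being attained at $k\approx3.12$.

It is generally accepted that $\Ra_*$ is also the threshold for arbitrary
three-dimensional disturbances. There is no formal reason for this, since the
shear term in \eqref{os} supplies energy to a disturbance. With a parabolic
profile it causes instability even for $\Ra=0$. Between strongly
counter-rotating cylinders non-axisymmetric modes do come first \cite{KGD}.

The evidence for the accepted view is numerical. For the heated flow it goes
back to Gallagher and Mercer \cite{GM}, Deardorff \cite{De} and Ingersoll
\cite{In}. For rotating flows see Krueger, Gross and DiPrima \cite{KGD} and
Lezius and Johnston \cite{LJ}. The narrow gap limit was recently revisited by
Bian, Grenier, Iooss and Yang \cite{BGIY1,BGIY2,BI}. In these works, too,
the axisymmetric and non-axisymmetric thresholds are compared numerically.

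The rigorous results cover special cases. The energy method \cite{Joseph}
reaches $\Ra_*$ only for $R=0$ in the heated flow and only for $S=R/2$ in the
rotating one. Romanov \cite{Romanov} proved stability for all $A$ when
$\Ra=0$, using Airy functions for large Reynolds numbers and a computation
for the remaining ones. Resolvent estimates for the Orr--Sommerfeld operator
were obtained by Chen, Li, Wei and Zhang \cite{CLWZ} and by Almog and Helffer
\cite{AH}. They hold for large $A$, with unspecified constants. In an
unbounded layer all values of $A$ occur at each $R\neq0$, so these estimates
do not determine the threshold.

Our aim is to determine it. We show that for $P\GE1$ and
$-1720\LE\Ra\LE\Ra_*$ every mode with $A\ne0$ decays. In particular, we find
the exact linear stability boundary $S(R-S)=\Ra_*$ of rotating Couette flow in
the whole sector $0\LE S\LE R$, which contains all flows unstable by
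Rayleigh's criterion. No eigenvalue of \eqref{os}--\eqref{bc} is computed. We
use one published numerical bound for the Airy function
(Lemma~\ref{lm_airy}) and the first two eigenvalues of a clamped beam. All
other constants are elementary.

The paper is organized as follows.

Section \ref{s1} treats the model operator. Lemma \ref{lm_res} bounds its
resolvent. Lemma \ref{lm_gain} shows that shear weakens its response by a
relative amount of order $A^2$, uniformly in the phase speed.

In Section \ref{s2} we turn the no-slip conditions into a trace inequality
for the adjoint equation (Lemma \ref{lm_wall}). This gives an explicit
resolvent bound for the Orr--Sommerfeld operator (Theorem \ref{th_res}), which
already applies at $A=333$, where energy estimates are still effective.

In Sections \ref{s3} and \ref{s4} we exclude neutral modes. For weak shear
there is no margin at $\Ra=\Ra_*$, and we prove that the gain of Lemma
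\ref{lm_gain} exceeds the energy supplied by the shear. For stronger shear
we use the two resolvent bounds.

Finally, in Section \ref{s5} we obtain the main result, Theorem
\ref{th_main}, and apply it to the rotating and heated flows (Theorems
\ref{th_rot} and \ref{th_heat}).

\section{Estimates for the model problem}\label{s1}

The norm and scalar product are those of $L_2(0,1)$. We put
$$
K=k^2,\qquad e_n=\sqrt2\sin n\pi x,\qquad \mu_n=K+n^2\pi^2,
$$
$$
E(f)=\|f'\|^2+K\|f\|^2,\qquad
\|f\|_{-1}^2=(M^{-1}f,f)=\sum_{n\GE1}\frac{|(f,e_n)|^2}{\mu_n}.
$$
Then $|(f,g)|\LE\|f\|_{-1}E(g)^{1/2}$ for $g\in H^1_0$, and
$\|Mg\|_{-1}^2=E(g)$ for $g\in H^2\cap H_0^1$. We call a function
\emph{clamped} if it belongs to $H^2_0(0,1)$. Finally, let
$$
\Psi(a)=0.6\,|a|^{2/3}+0.8\,K .
$$

\begin{Lemma}\label{lm_res}
For real $a\neq0$, real $c$ and $v\in H^2\cap H^1_0$,
$$
\|Mv+ia(x-c)v\|\GE\max\{\mu_1,\Psi(a)\}\,\|v\| .
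$$
\end{Lemma}
\begin{proof}
The bound by $\mu_1$ follows on taking the real part of the scalar product
with $v$. For the other bound we may assume $a>0$. In the variable
$t=a^{1/3}(x-c)$ the operator becomes $a^{2/3}\mathcal H$, where
$\mathcal H=q-d^2/dt^2+it$ and $q=Ka^{-2/3}$. Until the end of the proof,
norms and derivatives refer to $t$.

Let $w=p+i\theta t$ with $p=0.6+q/2$ and $\theta=0.36$. Integrating by parts,
\begin{align*}
\|\mathcal Hv\|^2&\GE2\RE(\mathcal Hv,wv)-\|wv\|^2\\
&=2p\|v'\|^2+2\theta\IM(v',v)+(2\theta-\theta^2)\|tv\|^2+(2pq-p^2)\|v\|^2 .
\end{align*}
After the substitution $v=e^{-i\theta t/2p}y$ the first two terms become
$2p\|y'\|^2-\frac{\theta^2}{2p}\|y\|^2$. Since $2\|y'\|\|ty\|\GE\|y\|^2$, we
get
$$
\frac{\|\mathcal Hv\|^2}{\|v\|^2}\GE
\sqrt{2p(2\theta-\theta^2)}-\frac{\theta^2}{2p}+2pq-p^2 .
$$
The square root is at least
$0.84\sqrt{1+q/1.2}\GE0.84+0.35q-0.073q^2$. Also $\theta^2/2p\LE0.108$ and
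$2pq-p^2=-0.36+0.6q+0.75q^2$. Hence the right side is at least
$$
0.372+0.95q+0.677q^2=(0.6+0.8q)^2+(0.012-0.01q+0.037q^2),
$$
and the last bracket is positive.
\end{proof}

For small $a$ this lemma does not improve on the case $a=0$. The next one
does. As in the theory of hypocoercivity \cite{Villani}, it uses the fact that
the skew-symmetric term moves the lowest mode into more strongly damped ones.

\begin{Lemma}\label{lm_gain}
Let $K\LE20$, $0<A\LE27^{3/2}$, $a\GE A$ and $c\in\mathbb R$. Let
$v\in H^2\cap H_0^1$ and $u=Mv+ia(x-c)v$. Put $u_\perp=u-(u,e_1)e_1$ and
\begin{equation}\label{eta}
\eta=\frac{A^2}{(276+8.73K)^2}<0.259 .
\end{equation}
Then
\begin{equation}\label{gain}
\RE(v,u)\LE(1-0.8\,\eta)\|u\|_{-1}^2+3.92\,\eta\,\|u_\perp\|_{-1}^2 .
\end{equation}
\end{Lemma}
\begin{proof}
Write $b=x-c$ and $r=iabv$. Since $\RE(r,v)=0$, we have
\begin{equation}\label{pyth}
\RE(v,u)=E(v)=\|u\|_{-1}^2-\|r\|_{-1}^2 .
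\end{equation}
So we need a lower bound for $\|r\|_{-1}$.

Let $f=b^2e_1$, $m=(f,e_1)$, $f_\perp=f-me_1$ and $d=c-1/2$. The second and
fourth moments of $e_1^2$ about the point $1/2$ are
$$
m_2=\frac1{12}-\frac1{2\pi^2}=0.032672\ldots,\qquad
m_4=\frac1{80}-\frac1{4\pi^2}+\frac3{2\pi^4}<2.41\,m_2^2 .
$$
Therefore $m=m_2+d^2$, and
$$
\|f_\perp\|^2=m_4-m_2^2+4d^2m_2\LE1.55\,m^2,
$$
because $1.41+4t\LE1.55(1+t)^2$ for all real $t$. Put
$\rho^2=1.55\,\mu_1/\mu_2$. Then $\rho^2<0.78$ for $K\LE20$, and
$$
\|f_\perp\|_{-1}\LE\frac{\rho\,m}{\sqrt{\mu_1}},\qquad
\|f\|_{-1}\LE\frac{\sqrt{1+\rho^2}\,m}{\sqrt{\mu_1}} .
$$

We estimate $(v,f)$ in two ways. Integration by parts gives
$E(be_1)=1+\mu_1m$, so that
$$
a|(v,f)|=|(r,be_1)|\LE\sqrt{1+\mu_1m}\;\|r\|_{-1}.
$$
On the other hand $v=M^{-1}(u-r)$. With $X=|(u,e_1)|/\sqrt{\mu_1}$ and
$Y=\|u_\perp\|_{-1}$ this gives
$$
|(v,f)|\GE\frac m{\sqrt{\mu_1}}
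\Bigl(X-\rho Y-\sqrt{1+\rho^2}\,\|r\|_{-1}\Bigr).
$$
Thus $X\LE\rho Y+\Theta\|r\|_{-1}$, where
$\Theta=\sqrt{1+\rho^2}+\sqrt{\mu_1(1+\mu_1m)}/(am)$.

Since $a\GE A$, $m\GE m_2$ and $A<140.3$,
\begin{align*}
A\Theta&\LE140.3\sqrt{1+\rho^2}+\frac{\sqrt{\mu_1(1+\mu_1m_2)}}{m_2}\\
&\LE(165.3+1.76K)+(110.6+6.97K).
\end{align*}
In the last step we used that both terms are concave in $K$ and lie below
their tangents at $K=0$. Hence $\Theta^{-2}\GE\eta$. From
$X^2\LE5\rho^2Y^2+\frac54\Theta^2\|r\|_{-1}^2$ we now obtain
$$
\|r\|_{-1}^2\GE\eta\,(0.8X^2-3.12Y^2).
$$
Since $\|u\|_{-1}^2=X^2+Y^2$, this and \eqref{pyth} give \eqref{gain}.
\end{proof}

\section{The Orr--Sommerfeld equation with no-slip conditions}\label{s2}

In this section $A>0$, $c\in\mathbb R$, and
$$
L=A^{1/3},\qquad H=M+iA(x-c),\qquad H^*=M-iA(x-c).
$$
We use the following known property of the primitive of the Airy function,
$$
\Phi(t)=\int_{e^{i\pi/6}t}^{\infty}\Ai(z)\,dz,
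$$
which is usually denoted by $A_0(t)$.

\begin{Lemma}[Wasow \cite{Wasow}, Romanov \cite{Romanov}]\label{lm_airy}
The function $\Phi$ has no zeros in the half-plane $\IM t\LE0$, and there
$$
\RE\frac{\Phi'(t)}{\Phi(t)}\LE-\gamma,\qquad\gamma=0.48 .
$$
\end{Lemma}

The supremum of the left side equals $-0.4843\ldots$. This value is a
numerical result of \cite{Romanov}; see also the section on Airy functions in
\cite{CLWZ}.

Following the classical approach (see \cite{Romanov} and \cite[\S2]{DS}), we
express the no-slip conditions through integrals of Airy functions. We do so
for the adjoint equation, and we form no determinant.

\begin{Lemma}\label{lm_wall}
Let $\psi\in H^4$ be clamped and let $\zeta=H^*\psi$. Then
\begin{equation}\label{wall}
|\zeta(0)|^2+|\zeta(1)|^2\LE\frac{\ell(L)}L\,\|\zeta'\|^2,\qquad
\ell(L)=\frac{(2\gamma)^{-1}+Le^{-\gamma L}}{(1-e^{-\gamma L})^2}.
\end{equation}
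\end{Lemma}
\begin{proof}
Let $F(x)=\Phi\bigl(L(x-c)-iK/L^2\bigr)$. The Airy equation gives $HF'=0$.
By Lemma \ref{lm_airy}, $F(0)\ne0$ and $|F(x)|\LE|F(0)|e^{-\gamma Lx}$ for
$x\GE0$. Since $\psi$ is clamped, $(F',\zeta)=(HF',\psi)=0$. Integrating by
parts and dividing by $F(0)$, we find
$$
|\zeta(0)|\LE e^{-\gamma L}|\zeta(1)|+I_0,\qquad
I_0=\int_0^1e^{-\gamma Lx}|\zeta'|\,dx .
$$
The same argument applies to $\overline{\psi(1-x)}$, with $1-c$ in place of
$c$. It gives
$$
|\zeta(1)|\LE e^{-\gamma L}|\zeta(0)|+I_1,\qquad
I_1=\int_0^1e^{-\gamma L(1-x)}|\zeta'|\,dx .
$$
Hence $(1-e^{-\gamma L})^2(|\zeta(0)|^2+|\zeta(1)|^2)\LE I_0^2+I_1^2$.

The Gram matrix of the two exponentials has diagonal entries less than
$(2\gamma L)^{-1}$ and off-diagonal entries $e^{-\gamma L}$. Therefore
$I_0^2+I_1^2\LE\bigl((2\gamma L)^{-1}+e^{-\gamma L}\bigr)\|\zeta'\|^2$.
\end{proof}

\begin{Theorem}\label{th_res}
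Suppose that
\begin{equation}\label{cond}
\ell(L)\,k\coth(k/2)\LE L .
\end{equation}
Then for all real $c$ and all clamped $u\in H^4$,
\begin{equation}\label{osres}
\|HMu\|\GE\sqrt{K\mu_1}\;\Psi(A)\,\|u\| .
\end{equation}
Condition \eqref{cond} holds in the domain
\begin{equation}\label{domain}
\mathcal D=\{L\GE\sqrt{48},\ k\LE4.9\}\cup\{L\GE8.3,\ k\LE0.8L\}.
\end{equation}
\end{Theorem}
\begin{proof}
Take $\psi$ and $\zeta$ as in Lemma \ref{lm_wall}. Write $\zeta=\zeta_0+h$,
where $Mh=0$ and $\zeta_0$ vanishes at both ends. The function $h$ is a
combination of $\cosh k(x-\frac12)$ and $\sinh k(x-\frac12)$, and a direct
calculation gives
$$
E(h)\LE k\coth(k/2)\bigl(|\zeta(0)|^2+|\zeta(1)|^2\bigr).
$$
By \eqref{wall} and \eqref{cond} it follows that $E(h)\LE\|\zeta'\|^2$. Also
$E(\zeta)=E(\zeta_0)+E(h)$. Therefore
$$
K\|\zeta\|^2=E(\zeta)-\|\zeta'\|^2\LE E(\zeta_0)=\|M\zeta\|_{-1}^2
\LE\mu_1^{-1}\|M\zeta\|^2 .
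$$
Together with Lemma \ref{lm_res} this yields
$$
\|MH^*\psi\|\GE\sqrt{K\mu_1}\,\Psi(A)\|\psi\| .
$$

The operator $MH^*$ on clamped functions has index zero, so it is invertible.
Given $u$, solve $MH^*\psi=u$. Then $\|u\|^2=(HMu,\psi)$, and \eqref{osres}
follows.

It remains to check \eqref{cond} in $\mathcal D$. The function $k\coth(k/2)$
increases, and $\ell(L)$ decreases for $L\GE1/\gamma$. In the first part of
$\mathcal D$ we have $\ell(L)<1.389$ and $k\coth(k/2)<4.974$, so their product
is less than $6.91<\sqrt{48}$. In the second part $\ell(L)<1.243$ and
$k\coth(k/2)\LE0.8L\coth3.32<0.803L$, so their product is less than $L$.
\end{proof}

\section{Absence of neutral modes for weak shear}\label{s3}

We first note that $\Ra_*<1720$. Indeed, take $K=10$ and $u=x^2(1-x)^2$ in
\eqref{rastar}. Then
$$
\|Mu\|^2=\frac45+\frac{40}{105}+\frac{100}{630},\qquad
\|u\|_{-1}^2\GE\frac{(u,e_1)^2}{\mu_1}
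=\frac{32\,(12-\pi^2)^2}{\pi^{10}(10+\pi^2)},
$$
and the quotient is less than $1717$.

In Sections \ref{s3} and \ref{s4} we assume that
\begin{equation}\label{ass}
A>0,\qquad P\GE1,\qquad -1720\LE\Ra\LE\Ra_*,
\end{equation}
and we write $T=K\,\Ra$, so that $|T|\LE1720K$. A \emph{neutral mode} is a
nontrivial solution of \eqref{os}--\eqref{bc} with $\lambda=-iAc$,
$c\in\mathbb R$. For such a mode
\begin{equation}\label{neutral}
HMu=Tv,\qquad Mv+iPA(x-c)v=u .
\end{equation}
By Lemma \ref{lm_res} and the assumption $P\GE1$,
\begin{equation}\label{vu}
\|v\|\LE\frac{\|u\|}{\max\{\mu_1,\Psi(A)\}} .
\end{equation}
In particular $u\neq0$.

Let $u_e$ and $u_o$ be the even and odd parts of $u$ with respect to the point
$1/2$. They are clamped. The next lemma is a form of the classical energy
relation (cf.\ \cite{Joseph68}).

\begin{Lemma}\label{lm_energy}
For a neutral mode put $Q=\|Mu\|^2-T\RE(v,u)$. If
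\begin{equation}\label{ceco}
Q\GE c_e\|u_e'\|^2+c_o\|u_o\|^2
\end{equation}
with positive constants $c_e$, $c_o$, then $c_ec_o\LE A^2$.
\end{Lemma}
\begin{proof}
Multiply the first equation in \eqref{neutral} by $\bar u$, integrate, and
take the real part. By parity,
$$
Q=A\IM(u',u)=2A\IM(u_e',u_o)\LE2A\|u_e'\|\,\|u_o\| .
$$
If $c_ec_o>A^2$, this and \eqref{ceco} give $u_e'=u_o=0$, that is, $u=0$.
\end{proof}

To obtain \eqref{ceco} we use the identity
$\|Mu\|^2=\|u''\|^2+2K\|u'\|^2+K^2\|u\|^2$, its splitting into even and odd
parts, and the standard inequalities
\begin{gather}
\|u_e''\|^2\GE4\pi^2\|u_e'\|^2,\qquad
\|u_e''\|^2\GE500\|u_e\|^2,\qquad
\|u_e'\|^2\GE\pi^2\|u_e\|^2, \label{even}\\
\|u_o''\|^2\GE3803\|u_o\|^2,\qquad
\|u_o'\|^2\GE4\pi^2\|u_o\|^2 . \label{odd}
\end{gather}
The numbers $500$ and $3803$ are lower bounds for the first two eigenvalues
$\nu^4$ of the clamped beam. Here $\cos\nu\cosh\nu=1$, so that
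$\nu=4.7300\ldots$ and $\nu=7.8532\ldots$. The other three inequalities are
Wirtinger's. In particular,
\begin{equation}\label{basic}
\|Mu_e\|^2\GE(39.4+2K)\|u_e'\|^2,\qquad
\|Mu_o\|^2\GE(3803+78.9K+K^2)\|u_o\|^2 .
\end{equation}

\begin{Lemma}\label{lm_weak}
There are no neutral modes with $L^2\LE27$ and $K\LE20$.
\end{Lemma}
\begin{proof}
We have $A^2\LE19683$. If $T\LE0$, then $Q\GE\|Mu\|^2$ by \eqref{pyth}, and
\eqref{basic} contradicts Lemma \ref{lm_energy}.

Let $T>0$. Apply Lemma \ref{lm_gain} with $a=PA$, and split each term of
\eqref{gain} into its even and odd parts. We get $Q\GE Q_e+Q_o$, where
\begin{align*}
Q_e&=\|Mu_e\|^2-(1-0.8\eta)\,T\|u_e\|_{-1}^2
-3.92\,\eta\,T\|(u_e)_\perp\|_{-1}^2,\\
Q_o&=\|Mu_o\|^2-(1+3.12\eta)\,T\|u_o\|_{-1}^2 .
\end{align*}

Since $\Ra\LE\Ra_*$, definition \eqref{rastar} gives
$T\|u_e\|_{-1}^2\LE\|Mu_e\|^2$. The function $(u_e)_\perp$ involves only
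$e_3,e_5,\ldots$, so for $K\LE20$
$$
T\|(u_e)_\perp\|_{-1}^2\LE\frac{1720K}{(K+9\pi^2)^3}\,\|Mu_e\|^2
\LE0.027\,\|Mu_e\|^2 .
$$
Thus
$$
Q_e\GE0.69\,\eta\,\|Mu_e\|^2\GE0.69\,\eta\,(39.4+2K)\|u_e'\|^2 .
$$

For the odd part, \eqref{eta} gives
$$
(1+3.12\eta)\,T\|u_o\|_{-1}^2\LE\frac{1.81\cdot1720K}{4\pi^2}\|u_o\|^2
\LE78.9K\|u_o\|^2 .
$$
By \eqref{basic}, $Q_o\GE3803\|u_o\|^2$.

We have obtained \eqref{ceco} with
$$
\frac{c_ec_o}{A^2}\GE\frac{2624\,(39.4+2K)}{(276+8.73K)^2}.
$$
The numerator is linear in $K$ and the denominator is convex. At $K=0$ they
are $103385.6$ and $76176$, and at $K=20$ they are $208345.6$ and
$203040.36$. So the quotient exceeds $1$ on $[0,20]$, contrary to Lemma
\ref{lm_energy}.
\end{proof}

\section{Absence of neutral modes for moderate and strong shear}\label{s4}

\begin{Lemma}\label{lm_mod}
There are no neutral modes in the following four domains:

$1^\circ.\;$ $L^2\LE27$, $\ K\GE20$;

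$2^\circ.\;$ $27\LE L^2\LE48$;

$3^\circ.\;$ $\sqrt{48}\LE L\LE8.3$, $\ k\GE4.9$;

$4^\circ.\;$ $L\GE8.3$, $\ k\GE0.8L$.
\end{Lemma}
\begin{proof}
By \eqref{vu} we have $Q\GE\|Mu\|^2-\tau\|u\|^2$, where $\tau$ may be taken
equal to either of the numbers
$$
\tau_1=\frac{1720K}{K+\pi^2},\qquad
\tau_2=\frac{1720K}{\Psi(A)}=\frac{2150K}{K+0.75L^2}.
$$
Put $\sigma=\tau-K^2$. Inequalities \eqref{even} give
$\|u_e''\|^2-\sigma\|u_e\|^2\GE\varphi(\sigma)\|u_e'\|^2$, where
$$
\varphi(\sigma)=\min\Bigl\{39.4,\ \frac{500-\sigma}{12.67},\
\frac{500-\sigma}{9.86}\Bigr\}.
$$
The three expressions serve for $\sigma\LE0$, for $0\LE\sigma\LE500$ and for
$\sigma\GE500$ respectively. Hence \eqref{ceco} holds with
\begin{equation}\label{cc}
c_e=2K+\varphi(\sigma),\qquad c_o=3803+78.9K-\sigma .
\end{equation}
In each domain we show that these constants are positive and that
$c_ec_o>A^2=L^6$. This contradicts Lemma \ref{lm_energy}.

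\smallskip
$1^\circ.\;$ Take $\tau=\tau_1$. Then $\sigma$ decreases for $K\GE20$, and so
$\sigma\LE752$. Therefore $c_e>14$ and $c_o>4600$, while $L^6\LE19683$.

\smallskip
$2^\circ.\;$ Take $\tau=\tau_2$. This function decreases in $L$ and is concave
in $K$. Bounding it by its tangents at $K=2.75$, $K=11.75$ and $K=7.7$, we get
\begin{align}
\tau&\LE82.4K+31 &&\mbox{for } L^2\GE27,\label{t1}\\
\tau&\LE42.6K+290 &&\mbox{for } L^2=27,\label{t2}\\
\tau&\LE40.6K+67 &&\mbox{for } L^2=48.\label{t3}
\end{align}
By \eqref{t1}, $c_o\GE K^2-3.5K+3772>3760$ in the whole domain. For $L^2=27$,
\eqref{t2} gives
$$
c_e\GE\min\Bigl\{39.4,\ \frac{K^2-17.26K+210}{12.67},\
\frac{K^2-22.88K+210}{9.86}\Bigr\}>8 .
$$
For $L^2=48$, \eqref{t3} gives $\sigma<480$ and
$$
c_e\GE\min\Bigl\{39.4,\ \frac{K^2-15.26K+433}{12.67}\Bigr\}>29.5 .
$$
Since $3760\cdot8>27^3$ and $3760\cdot29.5>48^3$, the function
$3760\,c_e-L^6$ is positive at $L^2=27$ and at $L^2=48$. For fixed $K$ it is
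concave in $L^2$, because $\sigma$ is convex in $L^2$ and $\varphi$ is concave
and non-increasing. So it is positive on the whole interval.

\smallskip
$3^\circ.\;$ Take $\tau=\tau_2$. Here $K\GE24$, and
$\sigma\LE2150K/(K+36)-K^2\LE284$, since the middle expression decreases for
$K\GE24$. Hence $c_e>65$, $c_o>5400$, and $c_ec_o>351000>8.3^6$.

\smallskip
$4^\circ.\;$ Take $\tau=\tau_2$. Here $K>44$ and $\tau<23K$, so
$-\sigma>(K-23)^2$. Since $\|u_e'\|^2\LE\|u_e''\|\,\|u_e\|$, we have
$$
\|u_e''\|^2-\sigma\|u_e\|^2\GE2(K-23)\|u_e'\|^2 .
$$
Thus we may replace $c_e$ in \eqref{cc} by $4K-46$. Also $c_o>K^2+55K$.
Therefore $c_ec_o>4K^3>(k/0.8)^6\GE L^6$.
\end{proof}

\begin{Lemma}\label{lm_strong}
There are no neutral modes in the domain $\mathcal D$ defined by
\eqref{domain}.
\end{Lemma}
\begin{proof}
Theorem \ref{th_res}, \eqref{neutral} and \eqref{vu} give
$$
\sqrt{K\mu_1}\,\Psi(A)\|u\|\LE|T|\,\|v\|\LE\frac{1720K}{\Psi(A)}\|u\| .
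$$
Since $u\ne0$ and $L^2\GE48$, it follows that
$$
(28.8+0.8K)^2\LE1720\sqrt{\frac K{K+\pi^2}}\LE758+50.3K .
$$
In the last step the concave function is bounded by its tangent at $K=6.5$.
But the left side exceeds the right side by $0.64K^2-4.22K+71.44$, which is
positive for all $K$.
\end{proof}

The domains in Lemmas \ref{lm_weak}, \ref{lm_mod} and \ref{lm_strong} cover
the quadrant $L>0$, $k>0$. So there are no neutral modes under assumptions
\eqref{ass}.

\section{The stability boundary}\label{s5}

\begin{Theorem}\label{th_main}
Let $P\GE1$, $k>0$, $A\in\mathbb R$ and $-1720\LE\Ra\LE\Ra_*$. Then all
eigenvalues of problem \eqref{os}--\eqref{bc} lie in the half-plane
$\RE\lambda<0$, with one exception: $\lambda=0$ is an eigenvalue when $A=0$,
$\Ra=\Ra_*$ and $k$ is a minimizer in \eqref{rastar}.

If $\Ra>\Ra_*$, then for $A=0$ and such $k$ there is a positive eigenvalue.
\end{Theorem}
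\begin{proof}
Suppose that $\RE\lambda\GE0$ for some eigenvalue. Equation \eqref{model}
gives $\|v\|\LE\|u\|/\mu_1$, so $u\ne0$. Equation \eqref{os} gives
\begin{equation}\label{ident}
\lambda E(u)+\|Mu\|^2=T(v,u)-iA\int_0^1x\bigl(|u'|^2+K|u|^2\bigr)dx-iA(u',u).
\end{equation}

Let first $A=0$. Then
$$
0\LE\RE(v,u)=\sum_n|(u,e_n)|^2\,\RE\frac1{\mu_n+P\lambda}\LE\|u\|_{-1}^2,
$$
and the last inequality is strict unless $\lambda=0$. The real part of
\eqref{ident} and definition \eqref{rastar} now show that we are in the
exceptional case. In that case a minimizer in \eqref{rastar} is indeed an
eigenfunction.

Now let $A\ne0$. By complex conjugation we may assume $A>0$. Replace
$(A,\Ra)$ by $(sA,s\Ra)$, where $0\LE s\LE1$. The right side of \eqref{ident}
is bounded by $CE(u)$, with $C$ independent of $s$. So the eigenvalues with
$\RE\lambda\GE0$ satisfy $|\lambda|\LE C$.

The eigenvalues are the zeros of a characteristic determinant that is entire
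in $\lambda$ and continuous in $s$. For $s=0$ there are none with
$\RE\lambda\GE0$. For $0<s\LE1$ there are none on the imaginary axis, by
Sections \ref{s3} and \ref{s4}. By Rouch\'e's theorem there are none with
$\RE\lambda\GE0$ for $s=1$.

Finally, let $\Ra>\Ra_*$, $A=0$, and let $k$ be a minimizer. For
$\lambda\GE0$ consider the minimum of
$$
\|Mu\|^2+\lambda E(u)-T\bigl((M+P\lambda)^{-1}u,u\bigr)
$$
over clamped $u$ with $\|u\|=1$. It is continuous in $\lambda$, negative at
$\lambda=0$ and positive for large $\lambda$. At a point where it vanishes,
the minimizing function is an eigenfunction.
\end{proof}

We pass to the two flows. The fluid fills the layer $0<x<1$, the basic
velocity is $Rx\,\mathbf e_y$ with $R>0$, and time is measured in viscous
units. A \emph{mode} is a nontrivial solution of the linearized equations
that vanishes on the walls and is proportional to
$e^{\lambda t+i\alpha y+i\beta z}$ with real $\alpha$, $\beta$.

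Let the layer rotate about the $z$-axis. The disturbance
$\mathbf u=(u_1,u_2,u_3)$ satisfies
\begin{equation}\label{rot}
\partial_t\mathbf u+Rx\,\partial_y\mathbf u+Ru_1\mathbf e_y
-S\,\mathbf e_z\times\mathbf u=-\nabla p+\Delta\mathbf u,\qquad
\mathop{\rm div}\mathbf u=0 .
\end{equation}
The sign is chosen so that $S>0$ when the rotation is opposite to the
vorticity of the flow.

\begin{Theorem}\label{th_rot}
Let $R>0$ and $\Ta=S(R-S)\GE-1720$; this includes all $S\in[0,R]$.

$1^\circ.\;$ If $\Ta<\Ra_*$, all modes of \eqref{rot} decay.

$2^\circ.\;$ If $\Ta=\Ra_*$, all modes decay, except the steady rolls with
$\alpha=0$ and $|\beta|$ a minimizer in \eqref{rastar}.

$3^\circ.\;$ If $\Ta>\Ra_*$, there is a growing mode with $\alpha=0$.
\end{Theorem}
\begin{proof}
If $\alpha=\beta=0$, then $u_1=0$ and the other components solve the heat
equation, so the mode decays. Let $k>0$. Put $N=M+\lambda+i\alpha Rx$ and
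$\omega=i\alpha u_3-i\beta u_2$. Elimination of the pressure gives
$$
NMu_1=-i\beta S\omega,\qquad N\omega=i\beta(R-S)u_1,
$$
with $u_1=u_1'=\omega=0$ on the walls. The velocity is determined by $u_1$ and
$\omega$.

For $\RE\lambda\GE0$ the operator $N$ with Dirichlet conditions is invertible.
Put $v=N^{-1}u_1$. Then $\omega=i\beta(R-S)v$, and the pair $(u_1,v)$ solves
\eqref{os}--\eqref{bc} with
$$
P=1,\qquad A=\alpha R,\qquad \Ra=\Ta\,\beta^2/k^2 .
$$
Conversely, every such pair gives a mode. The number $\Ra$ lies between $0$
and $\Ta$, and equals $\Ta$ when $\alpha=0$. It remains to apply Theorem
\ref{th_main}.
\end{proof}

For the heated layer, in the Boussinesq approximation, the equations are
\begin{equation}\label{heat}
\begin{gathered}
\partial_t\mathbf u+Rx\,\partial_y\mathbf u+Ru_1\mathbf e_y
=-\nabla p+\Delta\mathbf u+\Ra\,\vartheta\,\mathbf e_x,\qquad
\mathop{\rm div}\mathbf u=0,\\
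P(\partial_t\vartheta+Rx\,\partial_y\vartheta)=\Delta\vartheta+u_1 ,
\end{gathered}
\end{equation}
where $\vartheta$ is the temperature disturbance.

\begin{Theorem}\label{th_heat}
Let $R>0$, $P\GE1$ and $\Ra\GE-1720$. Then assertions $1^\circ$--$3^\circ$ of
Theorem \ref{th_rot} hold for system \eqref{heat}, with $\Ra$ in place of
$\Ta$. In particular, the critical Rayleigh number equals $\Ra_*$ for all $R$.
\end{Theorem}
\begin{proof}
Modes with $k=0$ decay as before. For $k>0$ the pair $(u_1,\vartheta)$ solves
\eqref{os}--\eqref{bc} with $A=\alpha R$, and $N\omega=i\beta Ru_1$. If
$\RE\lambda\GE0$, the last equation determines $\omega$ uniquely. So the
assertions follow from Theorem \ref{th_main}.
\end{proof}

\begin{Note}
For $\Ra=0$, Theorem \ref{th_main} reduces to Romanov's theorem that plane
Couette flow has no neutral or growing modes. In our proof the energy estimate
and the Airy estimate overlap, so that Lemma \ref{lm_airy} is the only fact
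taken from \cite{Romanov}.
\end{Note}

\begin{Note}
The restrictions $P\GE1$ and $\Ra\GE-1720$ come from our estimates, and we do
not expect them to be necessary. We have not treated $P<1$, strongly
stabilizing rotation or stratification, or cylinders with a finite gap or with
substantially different angular velocities.
\end{Note}

\begin{thebibliography}{99}

\bibitem{DS} Dyachenko A.\,V., Shkalikov A.\,A. \textit{On the
Orr--Sommerfeld equation with linear profile}// arXiv:math/0212127.

\bibitem{Sh} Shkalikov A.\,A. \textit{Spectral portraits of the
Orr--Sommerfeld operator with large Reynolds numbers}// arXiv:math-ph/0304030.

\bibitem{Taylor} Taylor G.\,I. \textit{Stability of a viscous liquid contained
between two rotating cylinders}// Phil. Trans. Roy. Soc. A. 1923.
\textbf{223}. 289--343.

\bibitem{PS} Pellew A., Southwell R.\,V. \textit{On maintained convective
motion in a fluid heated from below}// Proc. Roy. Soc. A. 1940. \textbf{176}.
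312--343.

\bibitem{DR} Drazin P.\,G., Reid W.\,H. \textit{Hydrodynamic Stability}//
Cambridge Univ. Press, 1981.

\bibitem{KGD} Krueger E.\,R., Gross A., DiPrima R.\,C. \textit{On the relative
importance of Taylor-vortex and non-axisymmetric modes in flow between
rotating cylinders}// J. Fluid Mech. 1966. \textbf{24}. 521--538.

\bibitem{GM} Gallagher A.\,P., Mercer A.\,McD. \textit{On the behaviour of
small disturbances in plane Couette flow with a temperature gradient}// Proc.
Roy. Soc. A. 1965. \textbf{286}. 117--128.

\bibitem{De} Deardorff J.\,W. \textit{Gravitational instability between
horizontal plates with shear}// Phys. Fluids. 1965. \textbf{8}. 1027--1030.

\bibitem{In} Ingersoll A.\,P. \textit{Convective instabilities in plane
Couette flow}// Phys. Fluids. 1966. \textbf{9}. 682--689.

\bibitem{LJ} Lezius D.\,K., Johnston J.\,P. \textit{Roll-cell instabilities in
rotating laminar and turbulent channel flows}// J. Fluid Mech. 1976.
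\textbf{77}. 153--175.

\bibitem{BGIY1} Bian D., Grenier E., Iooss G., Yang Z. \textit{Couette Taylor
instabilities in the small-gap regime}// arXiv:2601.14806.

\bibitem{BGIY2} Bian D., Grenier E., Iooss G., Yang Z. \textit{Couette Taylor
instabilities for counter-rotating cylinders in the small-gap regime}//
arXiv:2603.19704.

\bibitem{BI} Bian D., Iooss G. \textit{Couette--Taylor instabilities in the
small gap regime: the very counter-rotating case}// arXiv:2608.10951.

\bibitem{Joseph} Joseph D.\,D. \textit{Stability of Fluid Motions I, II}//
Springer, 1976.

\bibitem{Romanov} Romanov V.\,A. \textit{Stability of plane-parallel Couette
flow}// Funct. Anal. Appl. 1973. \textbf{7}, N~2. 137--146.

\bibitem{CLWZ} Chen Q., Li T., Wei D., Zhang Z. \textit{Transition threshold
for the 2-D Couette flow in a finite channel}// Arch. Ration. Mech. Anal.
2020. \textbf{238}. 125--183.

\bibitem{AH} Almog Y., Helffer B. \textit{On the stability of laminar flows
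between plates}// Arch. Ration. Mech. Anal. 2021. \textbf{241}. 1281--1401.

\bibitem{Villani} Villani C. \textit{Hypocoercivity}// Mem. Amer. Math. Soc.
2009. \textbf{202}, N~950.

\bibitem{Wasow} Wasow W. \textit{On small disturbances of plane Couette
flow}// J. Res. Nat. Bur. Standards. 1953. \textbf{51}. 195--202.

\bibitem{Joseph68} Joseph D.\,D. \textit{Eigenvalue bounds for the
Orr--Sommerfeld equation}// J. Fluid Mech. 1968. \textbf{33}. 617--621.

\end{thebibliography}

\end{document}
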